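\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Optimal Sum Rules for the Taylor Series of the Vector Pion Form Factor
with Inelastic Unitarity and their Comparison with the Elastic Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The region allowed for the Taylor coefficients of the vector pion form factor
by analyticity, by unitarity with any number of channels and by a moment of the
$e^+e^-$ cross section is determined. It is an ellipsoid, given in closed form
by the Omn\`es function of an inelasticity angle. The optimal bounds based on
Watson's theorem are a special case. For a class of moments, the published
limit on the P-wave inelasticity below 1.15 GeV shortens the intervals for
$\langle r^2\rangle$, $c$ and $d$, each at fixed lower coefficients, by factors
of at least 1.89, 2.52 and 2.51.
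\end{abstract}

This note has three aims. The first is to derive sum rules for the Taylor
coefficients of the vector pion form factor which treat the inelastic channels
exactly, with no cut-off and no assumption about zeros. The second is to prove
that no better sum rules follow from the same information. The third is to
compare them with the best existing parametrization-free bounds, in which
$\pi\pi$ scattering enters only through Watson's theorem. The inelastic problem
is found to require just one more Omn\`es function than the elastic one.

The coefficients of the series
\begin{equation}
V(s)=\sum_{n\ge0}a_ns^n=1+\tfrac16\langle r^2\rangle s+cs^2+ds^3+\dots
\end{equation}
provide a direct test of Chiral Perturbation Theory (ChPT) \cite{GL,BCT}.
Truong \cite{Truong} evaluated them from dispersion sum rules and found
$c=3.90\pm0.10$ GeV$^{-4}$ and $d=9.70\pm0.40$ GeV$^{-6}$, to be compared with
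a two-loop value $d=4.1$ GeV$^{-6}$. He identified the phase of $V$ with the
P-wave phase shift $\delta$ up to 1.3 GeV, and estimated the rest of the
integrals with a model. Neither step comes with an error bound. At 1.3 GeV the
inelastic isovector $e^+e^-$ cross section is in fact about five times the
$\pi\pi$ one \cite{EL}.

Both steps are avoided in the method of Meiman and Okubo \cite{MO}, as extended
by Caprini \cite{Caprini}. There the phase is used only below the $\omega\pi$
threshold, and a weighted integral of $|V|^2$ is used above it. With some
additional data this gives $3.75\le c\le3.98$ GeV$^{-4}$,
$9.91\le d\le10.46$ GeV$^{-6}$ \cite{ACI} and
$\langle r^2\rangle=0.432\pm0.004$ fm$^2$ \cite{ACD}. These bounds are optimal
for their input, but they discard everything known about $\pi\pi$ scattering
above 0.92 GeV.

The constraint which replaces Watson's theorem at these energies is due to
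{\L}ukaszuk \cite{Luk,EL}. It has been imposed in fits with a conformal
polynomial \cite{CHS,LS}, and an equivalent positivity condition is used in the
form factor bootstrap \cite{boot}. Inelasticity has also been described by
integral equations \cite{PT} and by explicit parametrizations \cite{models}. To
my knowledge, the extremal problem with this constraint has not been solved in
closed form.

Let $s_1$ be the inelastic threshold, and let the P-wave S-matrix element
$\eta e^{2i\delta}$ be known up to $s_2>s_1$, with $\eta<1$ in between. As in
Refs.~\cite{ACI,ACD}, isospin breaking and the inelasticity below $s_1$ are
neglected. Above $s_2$ the function $\delta$ is continued in any bounded way.
One defines
\begin{equation}
\Omega(s)=\exp\left[\frac{s}{\pi}\int_{4m_\pi^2}^\infty
\frac{\delta(x)\,dx}{x(x-s)}\right],\qquad
G(s)=\frac{V(s)}{\Omega(s)}=\sum_{n\ge0}G_ns^n .
\end{equation}
By Watson's theorem $G$ is real below $s_1$. On the upper edge of the remaining
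cut one writes $G=u+iv$. The function $G$ will be called admissible if
\begin{equation}
G(s)=\frac1\pi\int_{s_1}^\infty\frac{v(x)\,dx}{x-s},\qquad
\int_{s_1}^\infty v^2dx<\infty . \label{adm}
\end{equation}
Equivalently, $G$ is real below $s_1$ and belongs to the Hardy class $H^2$ of
the upper half plane \cite{Duren}. This is the usual hypothesis of the method
\cite{Caprini}. The asymptotic behavior of $V$ is accommodated by the choice of
$\delta$ above $s_2$.

The isovector ratio of cross sections is $R=R_{\pi\pi}+R_{in}=\sum_k|f_k|^2$,
where the $f_k$ are the production amplitudes of the open channels. The
two-pion amplitude is
\[
f_1=\sqrt\rho\,e^{i\delta}(u+iv),\qquad
\rho=\tfrac14(1-4m_\pi^2/x)^{3/2}|\Omega|^2 .
\]
Unitarity and time reversal give $f=Sf^*$ with $S$ unitary and symmetric. The
Schwarz inequality applied to $f_1-S_{11}f_1^*=\sum_{k\ne1}S_{1k}f_k^*$ yields
$\rho[(1-\eta)^2u^2+(1+\eta)^2v^2]\le(1-\eta^2)R_{in}$. This is {\L}ukaszuk's
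inequality, which can be written
\begin{equation}
\kappa u^2+\frac{v^2}{\kappa}\le\frac{R_{in}}{\rho},\qquad
\kappa=\frac{1-\eta}{1+\eta}. \label{luk}
\end{equation}
At a given energy unitarity says nothing more. Indeed, for any $u$ and $v$, the
two-channel choice
\begin{equation}
S=\begin{pmatrix}\eta e^{2i\delta}&i\sqrt{1-\eta^2}\,e^{i\delta}\\
i\sqrt{1-\eta^2}\,e^{i\delta}&\eta\end{pmatrix},\qquad
f_2=\sqrt\rho\left(\frac{v}{\sqrt\kappa}+i\sqrt\kappa\,u\right) \label{two}
\end{equation}
satisfies $f=Sf^*$ and makes Eq.~(\ref{luk}) an equality.

A moment of the cross sections therefore gives a condition of the form
\begin{equation}
N_w[G]\equiv\frac1\pi\int_{s_1}^\infty w(x)
\left(u^2\tan\theta+v^2\cot\theta\right)dx\le\chi,\qquad
0<\theta(x)\le\frac\pi4 . \label{norm}
\end{equation}
For a moment $\pi^{-1}\int WR_{in}\,dx$ one has $\tan\theta=\kappa$ and
$w=W\rho$. For the same moment of $R$ one has $\cos2\theta=\eta$ and
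$w=2W\rho/\sin2\theta$. Above $s_2$, where only $|V|$ is used,
$\theta=\pi/4$ and $w=W\rho$. The existing bounds take $\theta=\pi/4$
everywhere. The obstacle for other values of $\theta$ is that the real and
imaginary parts have different weights, so that Eq.~(\ref{norm}) cannot be
brought to the standard form by multiplying $G$ by an outer function.

To solve the problem one introduces the Omn\`es function of the angle $\theta$,
\begin{equation}
E(s)=e^{L(s)},\qquad
L(s)=\frac s\pi\int_{s_1}^\infty\frac{\theta(x)\,dx}{x(x-s)},
\end{equation}
together with
\begin{equation}
\phi=E^2=\sum_{n\ge0}\phi_ns^n,\qquad h=EG=\sum_{n\ge0}h_ns^n .
\end{equation}
Thus $h$ is the form factor divided by the Omn\`es function of
$\delta-\theta$, with $\theta=0$ below $s_1$. Its coefficient $h_n$ is $a_n$
plus a known linear combination of $a_0,\dots,a_{n-1}$. The main result is the
following.

{\em Let $w(x)=\sum_{k=0}^Kw_kx^{-k}$ be positive for $s_1\le x\le\infty$, let
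$n\ge K-1$, and put
\begin{equation}
M_{ij}=\frac1\pi\int_{s_1}^\infty\frac{\im\phi(x)\,dx}{w(x)\,x^{i+j+2}},
\qquad 0\le i,j\le n .
\end{equation}
An admissible function with $N_w[G]\le\chi$ and with prescribed real
coefficients $G_0,\dots,G_n$ exists if and only if}
\begin{equation}
2\sum_{i,j=0}^nh_i\,(M^{-1})_{ij}\,h_j
-\sum_{k=1}^Kw_k\sum_{i+j=k-1}G_iG_j\le\chi . \label{main}
\end{equation}
If fewer coefficients are wanted, the higher ones are eliminated by minimizing
the left hand side.

The proof begins with the dispersion relations for $h$, $\phi$ and $G^2$. In
the upper half plane $\arg E$ is the Poisson integral of $\theta$, so it lies
between $0$ and $\pi/4$. Hence
\[
|E|^{\pm2}\le\sqrt2\,\mathrm{Re}\left(e^{\mp i\pi/4}E^{\pm2}\right).
\]
The right hand side is harmonic, and therefore $E^{\pm1}/(s+i)$ belongs to
$H^2$ \cite{Duren}. A product of two $H^2$ functions is in $H^1$, where
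Cauchy's formula holds and the integral along the real axis vanishes. Applying
this to $h/(s+i)$, $\phi/(s+i)^2$ and $G^2$, one obtains
\begin{equation}
h_j=\frac1\pi\int\frac{\im h}{x^{j+1}}\,dx\quad(j\ge0),\qquad
\phi_j=\frac1\pi\int\frac{\im\phi}{x^{j+1}}\,dx\quad(j\ge1), \label{dr1}
\end{equation}
\begin{equation}
\int\im G^2\,dx=0,\qquad
\frac1\pi\int\frac{\im G^2}{x^k}\,dx=\sum_{i+j=k-1}G_iG_j\quad(k\ge1).
\label{dr2}
\end{equation}
All these integrals run from $s_1$ to infinity.

On the cut one has $\im h=|E|(u\sin\theta+v\cos\theta)$,
$\im\phi=2|E|^2\sin\theta\cos\theta$ and $\im G^2=2uv$. It follows that
\begin{equation}
u^2\tan\theta+v^2\cot\theta=\frac{2\,(\im h)^2}{\im\phi}-\im G^2 .
\label{square}
\end{equation}
This identity is the essential step. It reduces a quadratic form in two real
functions to a single square, and what is left over is the imaginary part of an
analytic function, which Eq.~(\ref{dr2}) integrates exactly. With
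$d\mu=\im\phi\,dx/\pi$ and $g=\im h/\im\phi$, the result is
\begin{equation}
N_w[G]=2\int wg^2d\mu-\sum_{k=1}^Kw_k\sum_{i+j=k-1}G_iG_j . \label{exact}
\end{equation}
By Eq.~(\ref{dr1}), $h_j$ is the scalar product of $g$ with $x^{-j-1}/w$ in
the measure $w\,d\mu$. These $n+1$ functions are linearly independent, and
their Gram matrix is $M$. Bessel's inequality gives
$\int wg^2d\mu\ge\sum h_i(M^{-1})_{ij}h_j$, which proves that
Eq.~(\ref{main}) is necessary.

For the converse, let $G_0,\dots,G_n$ be given and compute $h_0,\dots,h_n$
from them. Define
\begin{equation}
g(s)=\frac1{w(s)}\sum_{i,j=0}^n\frac{(M^{-1})_{ij}h_j}{s^{i+1}},\qquad
G(s)=\frac{g(s)\phi(s)-p(s)}{E(s)},
\end{equation}
where $p$ is the sum of the principal parts of $g\phi$ at the poles of $g$.
Both $g$ and $p$ are real rational functions, have no poles on the cut and are
$O(1/s)$ at infinity. The function $G$ is regular at their poles and real below
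$s_1$. Outside small discs around these poles it is bounded by a constant times
$(|E|+|E|^{-1})/|s+i|$, so it is admissible. Since $\im(EG)=g\,\im\phi$,
Eq.~(\ref{dr1}) shows that $EG$ has the coefficients $h_0,\dots,h_n$, and hence
$G$ has the prescribed ones. Bessel's inequality is an equality for this $g$,
so $N_w[G]$ equals the left hand side of Eq.~(\ref{main}). This completes the
proof.

For the moments of $R$ or $R_{in}$ described above, every point of the
ellipsoid (\ref{main}) is realized with exact unitarity. One uses
Eq.~(\ref{two}) below $s_2$, and above $s_2$ an elastic S-matrix whose phase
shift is the phase of $V$. A smaller region can thus be obtained only from
further input, such as the analyticity of the other channels. The exponential
representation of $\phi$ is classical in the Markov moment problem \cite{KN},
and other problems which mix a function with its conjugate are known to reduce
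to scalar factorizations \cite{TH}.

The result is simplest for $w=1$. Then $M_{ij}=\phi_{i+j+1}$, and only the
Taylor coefficients of $\phi$ are needed. Let $\sum_jp_{kj}y^j$ be the monic
orthogonal polynomials for the moments $\phi_1,\phi_2,\dots$. Their squared
norms are $\nu_k=D_k/D_{k-1}$, where
$D_k=\det(\phi_{i+j+1})_{0\le i,j\le k}$ and $D_{-1}=1$. Eq.~(\ref{main})
becomes
\begin{equation}
\sum_{k=0}^n\frac1{\nu_k}\Big(\sum_{j=0}^kp_{kj}h_j\Big)^2\le\frac\chi2 .
\label{sr}
\end{equation}
This is the desired set of sum rules. The equation $\sum_jp_{nj}h_j=0$ gives
$a_n$ in terms of $\delta$, $\theta$ and the lower coefficients, with an error
of at most
\begin{equation}
\Delta_n=\sqrt{\chi\nu_n/2}\,. \label{err}
\end{equation}
For example, $a_0=1$ and $n=1$ give for the radius
\begin{equation}
\left(\frac{\langle r^2\rangle}6
-\frac1\pi\int_{4m_\pi^2}^\infty\frac{\delta-\theta}{x^2}\,dx
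-\frac{\phi_2}{\phi_1}\right)^2\le
\left(\phi_3-\frac{\phi_2^2}{\phi_1}\right)
\left(\frac\chi2-\frac1{\phi_1}\right).
\end{equation}

Values of the form factor at real points $t_i<s_1$, space-like or time-like,
are included by the same proof, since $h(t)=\int g\,d\mu/(x-t)$. For $w=1$ the
Gram matrix of the functions $1/(x-t_i)$ is
$[\phi(t_i)-\phi(t_j)]/(t_i-t_j)$. The necessary and sufficient condition is
therefore
\begin{equation}
\sum_{i,j}G(t_i)\,({\cal K}^{-1})_{ij}\,G(t_j)\le\chi,\qquad
{\cal K}_{ij}=\frac{\sinh[L(t_i)-L(t_j)]}{t_i-t_j}, \label{kernel}
\end{equation}
with ${\cal K}_{ii}=L'(t_i)$. If $\theta=\pi/4$ everywhere, then
$E=(1-s/s_1)^{-1/4}$ and ${\cal K}$ is the Szeg\H{o} kernel of the cut plane.
One then recovers the determinants of Refs.~\cite{Caprini,ACD}, with
\begin{equation}
\Delta_n^{0}=\sqrt\chi\,(4s_1)^{-n-1/2}. \label{old}
\end{equation}
Setting also $s_1=4m_\pi^2$ gives the original bounds of Ref.~\cite{MO}.

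The restriction to polynomial weights can be removed. Let $w$ be lower
semicontinuous for $s_1\le x\le\infty$ and bounded below by a positive
constant. This covers the usual weights, because the continuation of $\delta$
can be chosen to make $w$ constant above $s_2$. Such a $w$ is the limit of an
increasing sequence of positive polynomials $w^{(m)}$ in $1/x$. {\em The region
allowed by $w$ is the intersection of the decreasing sequence of ellipsoids
(\ref{main}) for the $w^{(m)}$.}

The region is obviously contained in each of them. Conversely, take a point of
the intersection and, for each $m$, a function which realizes it. Since
$\cot\theta\ge1$, the imaginary parts are bounded in $L^2$, and a subsequence
converges weakly. The Taylor coefficients are continuous linear functionals of
$v$. The map from $v$ to $u$ is bounded in $L^2$, so each $N_{w^{(m)}}$ is
convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly
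lower semicontinuous. The limit function thus has the given coefficients and
satisfies $N_{w^{(m)}}\le\chi$ for every $m$. Monotone convergence gives
$N_w\le\chi$.

Nothing is lost by working with moments. Suppose that the data give a pointwise
bound $u^2\tan\theta+v^2\cot\theta\le b(x)$ with $b$ integrable, and put
$\chi_w=\pi^{-1}\int wb\,dx$. {\em The allowed region is then the intersection
of the ellipsoids (\ref{main}), with $\chi=\chi_w$, over all positive
polynomial weights.}

To see this, fix a point of the intersection and a finite set of weights which
includes $w=1$. Consider the vectors whose components are at least
$N_w[G]-\chi_w$, for some admissible $G$ with the given coefficients. They form
a convex set, which is closed by the preceding argument. If it did not contain
the origin, a separating plane would give a non-negative combination of the
weights for which $N_w[G]>\chi_w$ for all such $G$. This contradicts the choice
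of the point. Hence any finite number of the conditions can be met together
and, by weak compactness, all of them can. The Weierstrass theorem then gives
the pointwise bound almost everywhere.

These results can now be compared with the bounds based on Watson's theorem
alone. For a given moment of $R$, the new norm exceeds the old one by
\[
\frac1\pi\int_{s_1}^{s_2}W\rho\,(\kappa u^2+v^2/\kappa)\,dx .
\]
This is positive unless $G$ vanishes identically, because an $H^2$ function
cannot otherwise vanish on an interval. For every weight, the new ellipsoid
therefore lies strictly inside the old one.

To find the size of the effect, one may use the elasticity of the Roy equation
analyses \cite{Roy}, which extend to 1.15 GeV. In GeV units it corresponds to
$\kappa=\iota\,[(x-4m_\pi^2)(x-s_1)]^{3/2}$ with $\iota=0.05\pm0.05$, see
Eq.~(2.28) of Ref.~\cite{CHS} and the discussion of $\iota$ there. I take
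$\iota\le0.1$, $s_1=0.84$ GeV$^2$ and $s_2=1.32$ GeV$^2$, so that
$\kappa\le0.0461\,[(x-s_1)/(s_2-s_1)]^{3/2}$. Choose $\theta=\pi/4$ above
$s_2$ and
\begin{equation}
\theta(x)=0.015\,\pi\left(\frac{1/s_1-1/x}{1/s_1-1/s_2}\right)^{3/2},\qquad
s_1<x<s_2 . \label{theta}
\end{equation}
The bracket is at least $(x-s_1)/(s_2-s_1)$, and hence
$\kappa\le\tan\theta\le1$.

Consider the moment $\chi=\pi^{-1}\int_{s_1}^\infty R\,dx/\rho$. Here $R$ may
be replaced by $R_{\pi\pi}$ above $s_2$, where the weight can be adjusted
freely through the continuation of $\delta$. The older method uses
\[
Q^0\equiv\frac1\pi\int_{s_1}^\infty|G|^2dx\le\chi .
\]
Eq.~(\ref{luk}) gives the stronger condition
\begin{equation}
Q\equiv Q^0+\frac1\pi\int_{s_1}^{s_2}v^2\cot\theta\,dx\le\chi .
\end{equation}
The norm $Q$ is at least as large as both $Q^0$ and $N_1$.

For any of these norms, an orthogonal decomposition shows that the interval for
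$a_n$ at fixed $a_0,\dots,a_{n-1}$ has the half-width
$\Delta(1-\chi_{min}/\chi)^{1/2}$. Here $\Delta$ is the largest $a_n$ allowed
when the lower coefficients vanish, and $\chi_{min}$ is the smallest norm
compatible with their given values. Since $Q\ge N_1$, one has
$\Delta\le\Delta_n$ for $Q$. Since $Q\ge Q^0$, the value of $\chi_{min}$ for
$Q$ is at least that for $Q^0$. The interval is consequently shortened at least
by the factor $\Delta_n^0/\Delta_n$, whatever the phase shift, the value of
$\chi$ and the lower coefficients may be.

This factor requires only elementary arithmetic. In the variable
$X=4(s_2/s-1)$ the range $s_1<s<s_2$ becomes $0<X<16/7$, and
Eq.~(\ref{theta}) gives
\begin{equation}
\phi=\Big(1+\frac4X\Big)^{1/2}\exp\sum_{j\ge0}\frac{b_j}{X^{j+1}}
=1+\sum_{k\ge0}\frac{\mu_k}{X^{k+1}},\qquad
b_j=0.03\Big(\frac{16}7\Big)^{j+1}B\big(j+1,\tfrac52\big),
\end{equation}
where $B$ is Euler's beta function. The first coefficients are
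\begin{center}
\small
\begin{tabular}{c|rrrrrrr}
$k$&0&1&2&3&4&5&6\\ \hline
$b_k$&0.027429&0.017913&0.018197&0.022687&0.031911&0.048627&0.078457\\
$\mu_k$&2.02743&$-1.92685$&4.00041&$-9.86613$&27.84106&$-83.27099$&262.22983
\end{tabular}
\end{center}
Because $X$ is linear in $1/s$, one has $\nu_n=(4s_2)^{-2n-1}H_n$, where $H_n$
is the ratio of successive Hankel determinants of the $\mu_k$. Gaussian
elimination gives
\begin{equation}
H_0=2.027,\qquad H_1=2.169,\qquad H_2=2.994,\qquad H_3=7.470 .
\end{equation}
(As a check, $b_j=0$ gives $H_n=2$, which is Eq.~(\ref{old}) with $s_2$ in
place of $s_1$.) From Eqs.~(\ref{err}) and (\ref{old}) one has
$\Delta_n^0/\Delta_n=(11/7)^{n+1/2}(2/H_n)^{1/2}$, and so
\begin{equation}
\frac{\Delta_1^0}{\Delta_1}>1.89,\qquad
\frac{\Delta_2^0}{\Delta_2}>2.52,\qquad
\frac{\Delta_3^0}{\Delta_3}>2.51 . \label{gain}
\end{equation}
These are the reductions for $\langle r^2\rangle$, $c$ and $d$ respectively.
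The volume of the region allowed for the three together is reduced at least by
the product of the ratios, which is 12.0.

It could be objected that the older method would do better with another weight.
The following idealized test does not depend on that choice. Suppose that the
experimental bound on $|V|$ above $s_1$ is the modulus of a function $\Phi$
which has no zeros and has the phase $\delta$ up to $s_2$, so that
$|V/\Phi|\le1$. Watson's theorem alone allows $V=\pm\Phi z^n$, where
\[
z=\frac{\sqrt{s_1}-\sqrt{s_1-s}}{\sqrt{s_1}+\sqrt{s_1-s}} .
\]
No weight can therefore give $\Delta_n^0<\Phi(0)(4s_1)^{-n}$.

On the other hand, Table 1 of Ref.~\cite{EL} gives $R_{in}\le1.2\,R_{\pi\pi}$
below $s_2$, at one standard deviation. The expression $tu^2+v^2/t$ is convex
in $t$. It is at most $1.2|G|^2$ both at $t=\kappa$ and at $t=1$, and hence
also at $t=\tan\theta$. Now apply Eq.~(\ref{sr}) to
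\[
G=\frac{qV}{\Phi},\qquad
q(s)=\frac{(1-s/s_2)^{-1/4}}{\sqrt{s_2}+\sqrt{s_2-s}} .
\]
The integral $\pi^{-1}\int|q|^2dx$ equals 1 above $s_2$. Between $s_1$ and
$s_2$ it equals $2\beta/[\pi(1+\beta)]=0.2395$, with $\beta=\sqrt{4/11}$. One
may therefore take $\chi=1.288$, and the error on $a_n$ is at most
$\Phi(0)(\chi H_n/2)^{1/2}(4s_2)^{-n}$. In units of $\Phi(0)$ GeV$^{-2n}$, the
errors on $a_1$, $c$ and $d$ are then 0.224, 0.050 and 0.015. The best values
possible without inelastic unitarity are 0.298, 0.089 and 0.026. Both sets are
taken before the reduction due to $\chi_{min}$.

The last of the new errors is the one relevant to ChPT, since the two-loop
calculation takes $\langle r^2\rangle$ and $c$ as input and predicts $d$. For
$\Phi(0)$ of order one, it is several hundred times smaller than the
discrepancy of 5.6 GeV$^{-6}$ found in Ref.~\cite{Truong}. That discrepancy
cannot be attributed to the treatment of the inelastic region.

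The derivation of Eq.~(\ref{main}) uses no special property of the P wave. It
applies equally to the scalar form factor, with $R$ replaced by the spectral
function of the scalar density and $\rho$ by the corresponding phase space
factor. The parametrization-free analysis of that case \cite{scalar} uses the
phase only below the $K\bar K$ threshold, and it can be extended in the same
way.

In conclusion, the optimal bounds on the Taylor coefficients with inelastic
unitarity are as explicit as those with Watson's theorem, and are strictly
stronger. The factors in Eq.~(\ref{gain}) hold for the stated class of moments
and the stated limit on the inelasticity, and they use the phase shift up to
1.15 GeV. They refer to the ambiguity left by the inelastic region. They do not
reduce the experimental errors of $\delta$ and of the cross sections, which
must be propagated as in Ref.~\cite{ACD}. No such data analysis has been made
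here, and no new central values are claimed. It can be carried out with the
existing procedure, using the kernel of Eq.~(\ref{kernel}) in place of the
Szeg\H{o} kernel.

\end{document}
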